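\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\cF}{{\cal F}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cL}{{\cal L}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\tD}{\tilde D}
\newcommand{\ve}{\varepsilon}
\newcommand{\half}{\tfrac12}
\begin{document}

\begin{center}
{\sf {\Large Off-Shell (Anti-)BRST Symmetries of the Unmodified Freedman-Townsend Model in Any Dimension:\\ Harmonic Superfield Formalism}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 1cm

\noindent
{\bf Abstract:}
We construct Becchi-Rouet-Stora-Tyutin (BRST) and anti-BRST transformations for the combined Yang-Mills (YM) and tensorial gauge symmetries of the Freedman-Townsend (FT) model in every dimension $D\ge 3$. The model is not modified: we add neither a kinetic term for the tensor field nor a compensating vector field. One closed formula, quadratic in the fields, covers all stages of reducibility. The transformations are nilpotent and absolutely anticommuting without any field equation or constraint. They follow from a horizontality condition on the $(D,2)$-dimensional supermanifold extended by $Sp(2)$ harmonic variables. The $B\wedge\cF$ term, the gauge-fixing terms and the ghost terms together are the BRST and anti-BRST variation of one quadratic form. We prove that the resulting action is a Batalin-Vilkovisky gauge fixing of the original model, and that all its propagators exist. We also prove that no $Sp(2)$-covariant algebra which resolves the constraint $\cF=0$ has fewer fields. The closed formula extends to arbitrary reducible constraints imposed by Lagrange multipliers.

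\newpage

\section{Introduction}

Antisymmetric tensor gauge fields occur throughout string theory and supergravity, but they admit few non-Abelian interactions. The basic example is the Freedman-Townsend (FT) model \cite{FT}, where the tensor field is a Lagrange multiplier for the flatness of a 1-form connection. Its tensorial gauge symmetry is reducible only on shell. For this reason the usual gauge-fixed BRST transformations, found by the Batalin-Vilkovisky (BV) method \cite{BV}, are nilpotent only modulo field equations \cite{FTBV}. The superfield approach of Bonora and Tonin (BT) \cite{BT} always yields an off-shell algebra, so it does not apply to this model in any obvious way.

One response is to change the model. Shukla, Krishna and Malik \cite{SKM} added to the 4D theory a compensating vector $K_\mu$, of the kind introduced in \cite{TMB}, and a kinetic term for the 2-form. A horizontality condition (HC) then gave them off-shell nilpotent (anti-)BRST transformations. These are obtained separately for the YM and the tensorial symmetry, and they anticommute on a surface defined by Curci-Ferrari (CF) type restrictions. In the modified model $\cF=0$ is no longer a field equation, and $K_\mu$ and its ghosts are absent from the quadratic part of the action. Combined transformations for models with such a compensator were given in \cite{LA,KM}.

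The other response is to keep the model and add auxiliary fields. The existence of an anti-BRST operator on a space of fields and antifields (or ghost momenta) is known in general, by order-by-order constructions \cite{BLT,GH}. For the 4D FT-model, Barnich, Constantinescu and Gr\'egoire \cite{BCG} carried out this construction, and found a gauge-fixed action with both symmetries and two doublets of auxiliary 2-forms. This is the work closest to ours. They reached the YM-like form ``invariant action plus $s_bs_{ab}$-exact term'' only in the Abelian case. When the auxiliary fields are integrated out, the action becomes non-polynomial and the transformations depend on a gauge parameter \cite{MR}. Other treatments of the 4D model are given in \cite{TM,BS}. For pure BF theory, Tahiri obtained auxiliary fields from BRST superspace \cite{T}. Ghaffor and Tahiri \cite{GT} give an off-shell BRST operator for that theory in any dimension, with an invariant action that contains ghosts.

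In this paper we treat the {\it unmodified} FT-model in any dimension $D\ge3$, where it has $D-3$ stages of on-shell reducibility. We prove four results. First, an HC determines the (anti-)BRST transformations of both gauge symmetries together, in the closed form (\ref{sigma})--(\ref{full}), and their algebra holds identically. In particular, the modification made in \cite{SKM} is not needed for a superfield derivation. Second, the polynomial Lagrangian density $\cL_0+s_bs_{ab}X$, where $\cL_0$ contains only the 1-forms and $X$ is quadratic, is a non-degenerate BV gauge fixing of the original model. Third, the number of fields is minimal, in a sense made precise in subsection 4.3. Finally, the closed formula applies to any finitely generated Koszul-Tate differential. To our knowledge these results are new. For $D=4$, the mere existence of an action with both symmetries is due to \cite{BCG}. The harmonic variables are borrowed from $N=2$ supersymmetry \cite{GIOS}, and actions that are exact under two anticommuting charges are familiar from balanced topological field theories \cite{DM}.

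The paper is arranged as follows. Sec.~2 recalls the model and its master action. In Sec.~3 we solve the HC and verify the algebra. In Sec.~4 we construct the Lagrangian density and prove equivalence and minimality. Sec.~5 contains our conclusions. Appendix A gives the intermediate steps for the Lagrangian density, and Appendix B treats general constraints.

{\it Conventions and notations:} Spacetime is flat, with signature $(+,-,\dots,-)$. Fields take values in a finite-dimensional Lie algebra $\mathfrak g$ with a non-degenerate invariant metric. The $p$-form part of $Y$ is $Y^{(p)}$, and components are written to the left of the $dx^\mu$. Signs in brackets and Leibniz rules follow the total parity, which is form degree plus Grassmann parity. For $p$-forms, $Y\cdot Z=\frac1{p!}Y^i_{\mu_1\dots\mu_p}Z_i^{\mu_1\dots\mu_p}$, and $\dagger$ denotes the formal adjoint. The indices $\alpha,\beta,\ldots=1,2$ belong to $Sp(2)$, with $\ve_{12}=\ve^{12}=1$. A lower index 1 carries ghost number $+1$ and a lower index 2 carries $-1$. Thus $s_1=s_b$ and $s_2=s_{ab}$. A local expression is a polynomial in the fields and their derivatives.

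\section{Preliminaries: Gauge Symmetries and Master Action in the Lagrangian Formalism}

Let $A$ be a YM connection with curvature $F$, and let $\phi$ be a 1-form in the adjoint representation. We put
\begin{equation}
a=A+\phi,\qquad \tD=d+[a,\,\cdot\,],\qquad \cF=da+\half[a,a].
\end{equation}
The FT Lagrangian density, with $m\neq0$, is
\begin{equation}\label{FT}
\cL_{FT}=\cL_0+B\cdot\cF,\qquad \cL_0=-\half F\cdot F+\half m^2\,\phi\cdot\phi .
\end{equation}
We have replaced the tensor gauge field, a $(D-2)$-form, by its dual 2-form $B$. For $D=4$, the substitution $B^{\rho\sigma}\to\frac m2\,\ve^{\mu\nu\rho\sigma}B_{\mu\nu}$ gives equation (1) of \cite{SKM}.

Besides the YM symmetry, the action has the tensorial symmetry $\delta B=\tD^\dagger\Lambda^{(3)}$, because $\tD\cF=0$. A parameter $\Lambda^{(3)}=\tD^\dagger\Lambda^{(4)}$ acts trivially when $\cF=0$, and this pattern continues up to $\Lambda^{(D)}$. The minimal BV sector therefore contains the YM ghost $c$ and $p$-forms $B^{(p)}$ of ghost number $p-2$, where $2\le p\le D$ and $B^{(2)}=B$. Their conjugates are $p$-forms $\kappa^{(p)}$ of ghost number $1-p$. With $\kappa=\sum_p\kappa^{(p)}$ and $D_A=d+[A,\,\cdot\,]$, define
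\begin{equation}\label{KT}
\begin{gathered}
sA=-D_Ac,\qquad s\phi=-[c,\phi],\qquad sc=-\half[c,c],\\
s\kappa=-[c,\kappa]-\cF-\tD\kappa-\half[\kappa,\kappa].
\end{gathered}
\end{equation}
The minimal master action is
\begin{equation}\label{Wmin}
W_{\min}=\int d^Dx\,\Big(\cL_0+sA\cdot A^*+s\phi\cdot\phi^*+sc\cdot c^*-\sum_{p=2}^D s\kappa^{(p)}\cdot B^{(p)}\Big).
\end{equation}
This is the standard solution for BF theory \cite{BF} with $\cL_0$ and $\phi$ added (see \cite{FTBV} for the 4D FT-model). Its terms of order zero and one in the antifields $A^*,\phi^*,c^*,\kappa$ contain (\ref{FT}), the gauge generators and the reducibility operators.

We may equally well call $\kappa^{(p)}$ a field and $-B^{(p)}$ its antifield. Then (\ref{Wmin}) is linear in the antifields, and the master equation says that $s^2=0$. For $c=0$, the operator $s$ is the Koszul-Tate differential of the constraint $\cF=0$. We shall use this reading in Sec.~4.

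\section{(Anti-)BRST Symmetries for the Combined Gauge Symmetry: Superfield Approach}

In subsection 3.1 we formulate and solve the HC. In subsection 3.2 we read off the transformations and verify their algebra directly.

\subsection{Horizontality Condition with Harmonic Variables}

To the coordinates $(x^\mu,\theta^\alpha)$ of the $(D,2)$-dimensional supermanifold we add commuting doublets $u^\alpha$ and $v^\alpha$, of charge $+1$ and $-1$, subject to
\begin{equation}
u^\alpha v_\alpha=1,\qquad v_\alpha\equiv\ve_{\alpha\beta}v^\beta .
\end{equation}
Let $R_q$ be the polynomials of charge $q$ in these variables. Let $P_n\subset R_{-n}$ be the homogeneous polynomials of degree $n$ in $v$ alone, with $P_{-1}=0$. We write $\partial_\alpha=\partial/\partial\theta^\alpha$ and, for a polynomial in $v$, $f_{,\alpha}=\partial f/\partial v^\alpha$.

The operators $\partial^{++}=u^\alpha\partial/\partial v^\alpha$ and $\partial^{--}=v^\alpha\partial/\partial u^\alpha$ generate an $sl(2)$ algebra. Under it, $\bigoplus_qR_q$ is a sum of finite-dimensional representations. The highest weight vectors are the polynomials in $u$, and the lowest weight vectors are the polynomials in $v$ (see, e.g. \cite{GIOS}). We need two consequences:
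\begin{itemize}
\item[(i)] the kernel of $\partial^{++}$ on $R_q$ is zero for $q<0$, and consists of the polynomials of degree $q$ in $u$ for $q\ge0$;
\item[(ii)] $R_{-n}=P_n\oplus\partial^{++}R_{-n-2}$ for $n\ge0$.
\end{itemize}

In this subsection all fields are superfields. Consider the covariant derivatives
\begin{equation}\label{nabla}
\nabla=d+u^\alpha\partial_\alpha+{\cal C}+a+\chi,\qquad \nabla^{++}=\partial^{++}+\eta,
\end{equation}
where $\cal C$ is a 0-form, $a$ is a 1-form, $\chi=\sum_{p=2}^D\chi^{(p)}$ and $\eta=\sum_{p=2}^D\eta^{(p)}$. The sum ${\cal C}+a+\chi$ has odd total parity, and its $p$-form part has charge $1-p$. The field $\eta$ has even total parity, and $\eta^{(p)}$ has charge $2-p$. Our HC is
\begin{equation}\label{HC}
\nabla^2=0,\qquad [\nabla^{++},\nabla]=0 .
\end{equation}
It involves no field strength for the tensor gauge field, and we shall see that it does not force $\cF$ to vanish.

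Condition (\ref{HC}) is preserved by conjugation with $e^\lambda$, where $\lambda=\sum_{p\ge2}\lambda^{(p)}$ and $\lambda^{(p)}$ has charge $-p$. This shifts $\eta^{(p)}$ by $\partial^{++}\lambda^{(p)}$, plus terms that contain only the $\lambda^{(q)}$ with $q<p$. By (ii), there is a unique $\lambda$ that leads to the Wess-Zumino gauge
\begin{equation}\label{WZ}
\eta^{(p)}\in P_{p-2},
\end{equation}
which we adopt.

In form degrees 0 and 1, the second equation of (\ref{HC}) reads $\partial^{++}{\cal C}=\partial^{++}a=0$. By (i), ${\cal C}=u^\alpha c_\alpha$, and $c_\alpha$ and $a$ do not depend on the harmonics. The first equation then gives
\begin{equation}\label{BT}
\partial_\alpha c_\beta+\partial_\beta c_\alpha+[c_\alpha,c_\beta]=0,\qquad \partial_\alpha a=-\tD c_\alpha .
\end{equation}
This is the BT condition. It implies that the operators $\nabla_\alpha=\partial_\alpha+[c_\alpha,\,\cdot\,]$ anticommute. On $\phi$ we impose the usual restriction for a matter field, $\nabla_\alpha\phi=0$.

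For the higher form degrees we define
\begin{equation}\label{bF}
\bD=\tD+[\chi,\,\cdot\,],\qquad \bF=\cF+\tD\chi+\half[\chi,\chi].
\end{equation}
These are the covariant derivative and the curvature of $a+\chi$, so that
\begin{equation}\label{Bianchi}
\bD\bF=0,\qquad \bD^2=[\bF,\,\cdot\,].
\end{equation}
What remains of (\ref{HC}) is
\begin{equation}\label{HC2}
u^\alpha\nabla_\alpha\chi=-\bF,\qquad \partial^{++}\chi=u^\alpha\nabla_\alpha\eta+\bD\eta .
\end{equation}
To solve these equations, note that by Euler's identity any doublet $f_\alpha\in P_n$ can be written as
\begin{equation}\label{split}
f_\alpha=g_{,\alpha}+v_\alpha h,\qquad g=\frac{v^\beta f_\beta}{n+1}\in P_{n+1},\qquad h=\frac{f_{1,2}-f_{2,1}}{n+1}\in P_{n-1}.
\end{equation}
It follows that $u^\alpha f_\alpha=\partial^{++}g+h$.

We now show by induction on $p$ that $\chi^{(p)}\in P_{p-1}$. Suppose this holds in all lower degrees. Then
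\begin{equation}
(\bD\eta)^{(p)}=\tD\eta^{(p-1)}+\sum_{q=2}^{p-2}[\chi^{(q)},\eta^{(p-q)}]
\end{equation}
lies in $P_{p-3}$, and it vanishes for $p=2$. Applying (\ref{split}) to $f_\alpha=\nabla_\alpha\eta^{(p)}$ turns the second equation of (\ref{HC2}) into
\begin{equation}
\partial^{++}\big(\chi^{(p)}-g\big)=h+(\bD\eta)^{(p)} .
\end{equation}
The right side is in $P_{p-3}$, so both sides vanish by (ii). Then (i) gives $\chi^{(p)}=g\in P_{p-1}$, which completes the induction. We have also found $g$ and $h$, and hence $\nabla_\alpha\eta$.

Since $(p-1)\chi^{(p)}=v^\alpha\nabla_\alpha\eta^{(p)}$ and the $\nabla_\alpha$ anticommute, we have $v^\alpha\nabla_\alpha\chi=0$. The doublets $u$ and $v$ form a basis, so this relation and the first equation of (\ref{HC2}) determine $\nabla_\alpha\chi$. The result is
\begin{equation}\label{sol}
\nabla_\alpha\eta=\chi_{,\alpha}-v_\alpha\,\bD\eta,\qquad \nabla_\alpha\chi=-v_\alpha\,\bF .
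\end{equation}
Conversely, contraction of (\ref{sol}) with $u^\alpha$ returns (\ref{HC2}).

\subsection{Off-Shell Nilpotency and Absolute Anticommutativity}

From now on each symbol denotes the value of its superfield at $\theta=0$. The independent fields are $A$, $\phi$, $c=c_1$, $\bar c=c_2$, $b=\partial_1c_2$, and the symmetric $Sp(2)$ tensors in
\begin{equation}\label{fields}
\eta^{(p)}=\eta_{\alpha_1\dots\alpha_{p-2}}v^{\alpha_1}\cdots v^{\alpha_{p-2}},\qquad
\chi^{(p)}=\chi_{\alpha_1\dots\alpha_{p-1}}v^{\alpha_1}\cdots v^{\alpha_{p-1}} .
\end{equation}
A tensor with $n$ indices has Grassmann parity $n$. We write $\cB=\eta^{(2)}$, since this field will be the FT tensor field.

Define odd derivations $\sigma_\alpha$, anticommuting with $d$, by $\sigma_\alpha A=\sigma_\alpha\phi=0$ and
\begin{equation}\label{sigma}
\boxed{\;\sigma_\alpha\eta=\chi_{,\alpha}-v_\alpha\,\bD\eta,\qquad \sigma_\alpha\chi=-v_\alpha\,\bF\;}
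\end{equation}
In each form degree the two sides have the same degree in $v$, so (\ref{sigma}) defines the variation of every component in (\ref{fields}). Equations (\ref{BT}) and (\ref{sol}) say that $\partial_\alpha$ acts as the following (anti-)BRST transformations:
\begin{equation}\label{full}
\begin{gathered}
s_\alpha A=-D_Ac_\alpha,\qquad s_\alpha Y=\sigma_\alpha Y-[c_\alpha,Y]\quad(Y=\phi,\eta,\chi),\\
s_1c=-\half[c,c],\qquad s_1\bar c=b,\qquad s_1b=0,\\
s_2\bar c=-\half[\bar c,\bar c],\qquad s_2c=-b-[c,\bar c],\qquad s_2b=-[\bar c,b].
\end{gathered}
\end{equation}
The CF condition of the YM sector has been solved in the usual way. The tensorial sector produces no such condition.

We claim that, {\it for arbitrary values of all the fields,}
\begin{equation}\label{alg}
s_1^2=s_2^2=s_1s_2+s_2s_1=0 .
\end{equation}
We first prove this for $\sigma_\alpha$. From (\ref{bF}) we have $\sigma_\beta\bF=-\bD\sigma_\beta\chi$ and $\bF_{,\beta}=\bD\chi_{,\beta}$. With (\ref{Bianchi}), these give
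\begin{align}
\sigma_\beta\bF&=v_\beta\,\bD\bF=0,\nonumber\\
\sigma_\beta\bD\eta&=-\bD\sigma_\beta\eta+[\sigma_\beta\chi,\eta]
=-\bF_{,\beta}+v_\beta[\bF,\eta]-v_\beta[\bF,\eta]=-\bF_{,\beta}.
\end{align}
The cancellation in the second line removes the curvature term that spoils the usual algebra. We obtain
\begin{equation}\label{ss}
\sigma_\beta\sigma_\alpha\chi=0,\qquad
\sigma_\beta\sigma_\alpha\eta=-\ve_{\beta\alpha}\bF-v_\beta\bF_{,\alpha}+v_\alpha\bF_{,\beta}.
\end{equation}
Both expressions are antisymmetric in $\alpha$ and $\beta$, so $\{\sigma_\alpha,\sigma_\beta\}=0$.

On $A,c,\bar c,b$, equation (\ref{alg}) is the standard YM algebra \cite{BT,CF}. For the other fields, observe that $s_\alpha-\sigma_\alpha$ is a YM gauge transformation with parameter $c_\alpha$, and that the right sides of (\ref{sigma}) are gauge covariant. Hence $s_\alpha\sigma_\beta Y=\sigma_\alpha\sigma_\beta Y-[c_\alpha,\sigma_\beta Y]$, and
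\begin{equation}
s_\alpha s_\beta Y=\sigma_\alpha\sigma_\beta Y-[c_\alpha,\sigma_\beta Y]+[c_\beta,\sigma_\alpha Y]-[s_\alpha c_\beta,Y]-[c_\beta,[c_\alpha,Y]] .
\end{equation}
Symmetrizing and using the Jacobi identity, we find
\begin{equation}
\{s_\alpha,s_\beta\}Y=-\big[\,s_\alpha c_\beta+s_\beta c_\alpha+[c_\alpha,c_\beta],\,Y\big]=0 .
\end{equation}
This proves (\ref{alg}). It also shows that, for any values of the independent fields $\Phi$, the superfields $\exp(\theta^\alpha s_\alpha)\Phi$ solve the HC. The solution is unique in the gauge (\ref{WZ}), because all $\theta$-derivatives have been determined.

We end this section with the case $D=4$. With symmetrization of unit weight, (\ref{sigma}) becomes
\begin{equation}\label{4D}
\begin{aligned}
\sigma_\alpha\cB&=\chi_\alpha, &
\sigma_\alpha\chi_\beta&=-\ve_{\alpha\beta}\,\cF,\\
\sigma_\alpha\eta_\beta&=2\chi_{\alpha\beta}-\ve_{\alpha\beta}\,\tD\cB, &
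\sigma_\alpha\chi_{\beta\gamma}&=-\ve_{\alpha(\beta}\,\tD\chi_{\gamma)},\\
\sigma_\alpha\eta_{\beta\gamma}&=3\chi_{\alpha\beta\gamma}-\ve_{\alpha(\beta}\,J_{\gamma)},\qquad &
\sigma_\alpha\chi_{\beta\gamma\delta}&=-\ve_{\alpha(\beta}\,G_{\gamma\delta)},
\end{aligned}
\end{equation}
where $J_\gamma=\tD\eta_\gamma+[\chi_\gamma,\cB]$ and $G_{\gamma\delta}=\tD\chi_{\gamma\delta}+\half[\chi_\gamma,\chi_\delta]$. The duals of the 3-forms $\eta_\alpha$ are the vector ghost and antighost. The duals of the 4-forms $\eta_{\alpha\beta}$ are the three scalar ghosts for ghosts. A doublet with the variation of $\chi_\beta$ already occurs in \cite{BCG}, and the components $\chi_{2\dots2}$ transform under $s_1$ like the auxiliary fields of \cite{GT}.

\section{(Anti-)BRST Invariant Lagrangian Density: Equivalence and Minimality}

A closed algebra is useful only if it describes the right theory. We construct the Lagrangian density and its propagators in subsection 4.1, and relate it to the master action (\ref{Wmin}) in subsection 4.2. In subsection 4.3 we show that the number of fields cannot be lowered.

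\subsection{Lagrangian Density and Propagators}

For forms of equal degree with values in $P_n$, we use the invariant pairing
\begin{equation}\label{pair}
(f,g)=\ve^{\alpha_1\beta_1}\cdots\ve^{\alpha_n\beta_n}\,f_{\alpha_1\dots\alpha_n}\cdot g_{\beta_1\dots\beta_n}.
\end{equation}
Let $\xi_2=1$, and let $\xi_3,\dots,\xi_D$ be non-zero gauge parameters. We define
\begin{equation}\label{L}
\cL=\cL_0+s_1s_2X,\qquad X=\half A\cdot A-\sum_{p=2}^D\frac{\xi_p}{2(p-1)}\,\big(\eta^{(p)},\eta^{(p)}\big).
\end{equation}
Since $\cL_0$ is gauge invariant and contains only $A$ and $\phi$, equation (\ref{alg}) gives $s_1\cL=s_2\cL=0$. Thus a single Lagrangian density has both symmetries, without even a surface term. The calculation in Appendix A yields
\begin{align}\label{Lexp}
\cL={}&\cL_0+\cB\cdot\cF+A^\mu\cdot\partial_\mu b-\partial_\mu\bar c\cdot D_A^\mu c-\half\big(\chi^{(2)},\chi^{(2)}\big)\nonumber\\
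&+\sum_{p=3}^D\xi_p\Big\{\big(\bF^{(p)},\eta^{(p)}\big)-(-1)^p\,\frac{p-1}{2}\,\big(\chi^{(p)},\chi^{(p)}\big)\nonumber\\
&\hspace{3.2cm}-\frac{(-1)^p}{2(p-2)}\,\big((\bD\eta)^{(p)},(\bD\eta)^{(p)}\big)\Big\}.
\end{align}
The first two terms are the FT Lagrangian density (\ref{FT}). The whole expression is at most quartic in the fields. The last term with $p=3$ is $\half\xi_3\,\tD\cB\cdot\tD\cB$. Since $\cB$ is dual to the tensor gauge field, this is the square of the covariant divergence of that field, that is, its gauge-fixing term.

After an integration by parts, $\chi$ enters (\ref{Lexp}) without derivatives. Its quadratic form is invertible at $\eta=0$, so $\chi$ is an auxiliary field in perturbation theory. Its lowest field equation is $\chi_\alpha=\xi_3\tD^\dagger\eta_\alpha+\cdots$, where the dots are non-linear in $\eta$ and $\chi$. This turns $\sigma_\alpha\cB=\chi_\alpha$ into the familiar tensorial gauge transformation.

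We now show that {\it the quadratic part of the action is invertible at every momentum with $k^2\ne0,m^2$}. For $k^2\neq0$, every form splits uniquely into an exact and a coexact part, because $dd^\dagger+d^\dagger d=k^2$. The ghosts $c,\bar c$ have their usual kinetic term, and $\chi^{(D)}$ has a non-degenerate algebraic term. The other fields fall into decoupled sectors.

For $3\le p\le D$, the fields $\eta=\eta^{(p)}$ and $\chi=\chi^{(p-1)}$ form a sector with Lagrangian density
\begin{equation}
\xi_p\,(d\chi,\eta)+\frac{(-1)^p}{2}\Big[(p-2)\,\xi_{p-1}\,(\chi,\chi)+\frac{\xi_{p+1}}{p-1}\,(d\eta,d\eta)\Big].
\end{equation}
Elimination of $\chi$ leaves
\begin{equation}
\frac{(-1)^p}{2}\Big[\frac{\xi_{p+1}}{p-1}\,(d\eta,d\eta)-\frac{\xi_p^2}{(p-2)\,\xi_{p-1}}\,(d^\dagger\eta,d^\dagger\eta)\Big].
\end{equation}
The kinetic operator is a non-zero multiple of $k^2$ on both the coexact and the exact part of $\eta$. For $p=D$ the first term is absent, but so is the coexact part.

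The remaining sector is
\begin{equation}
-\half\,dA\cdot dA+\half m^2\phi\cdot\phi+A\cdot db+\cB\cdot d(A+\phi)+\half\xi_3\,d\cB\cdot d\cB .
\end{equation}
Here the exact part of $A$ pairs with $b$. The exact part of $\phi$ has the coefficient $m^2$, and the coexact part of $\cB$ has the coefficient $\xi_3k^2$. The exact part of $\cB$ is equivalent to the coexact 1-form $d^\dagger\cB$. On the coexact parts of $(A,\phi,d^\dagger\cB)$ the determinant is
\begin{equation}
\det\begin{pmatrix}-k^2&0&1\\0&m^2&1\\1&1&0\end{pmatrix}=k^2-m^2 .
\end{equation}
This proves the claim and exhibits the massive vector of the FT-model.

\subsection{Equivalence with the Original FT-Model}

Let $\Phi$ run over all the fields of subsection 3.2. Since $s_1^2=0$, the functional
\begin{equation}\label{W}
W=\int d^Dx\,\Big(\cL_0+\sum_\Phi s_1\Phi\cdot\Phi^*\Big)
\end{equation}
solves the master equation. With left derivatives, the BV gauge condition
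\begin{equation}\label{Psi}
\Phi^*=\frac{\delta\Psi}{\delta\Phi},\qquad \Psi=\int d^Dx\;s_2X,
\end{equation}
turns $W$ into $\int d^Dx\,\cL$. It remains to identify $W$.

We replace the components of $\chi$ by the new variables
\begin{equation}\label{change}
\kappa^{(p)}=\chi^{(p)}\big|_{(v^1,v^2)=(0,1)},\qquad
\rho^{(p)}=s_1\eta^{(p)}=\chi^{(p)}_{,1}-v_1(\bD\eta)^{(p)}-[c,\eta^{(p)}].
\end{equation}
The homogeneous polynomial $\chi^{(p)}$ is equivalent to the pair $(\kappa^{(p)},\chi^{(p)}_{,1})$. Moreover, $(\bD\eta)^{(p)}$ contains only the $\chi^{(q)}$ with $q<p$. The change of variables is therefore triangular. It has a local polynomial inverse and a constant Jacobian, and it lifts to a local canonical transformation that preserves the form (\ref{W}).

At $(v^1,v^2)=(0,1)$ we have $v_1=1$. Hence, by (\ref{sigma}) and (\ref{full}), $s_1$ acts on $A,\phi,c,\kappa$ exactly as $s$ does in (\ref{KT}). The other variables form contractible pairs: $s_1\eta=\rho$, $s_1\rho=0$, $s_1\bar c=b$, $s_1b=0$. With $B^{(p)}=-\kappa^{(p)*}$, we arrive at
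\begin{equation}\label{equiv}
W=W_{\min}+\int d^Dx\,\Big(b\cdot\bar c^{\,*}+\sum\rho\cdot\eta^*\Big),
\end{equation}
where the sum runs over the components of $\eta$.

Thus {\it the action (\ref{L}) is the master action of the unmodified FT-model, with contractible pairs added, in the gauge (\ref{Psi})}. This gauge is admissible by subsection 4.1. The only quadratic term of $\Psi$ that contains $\kappa^{(2)}$ is $-\kappa^{(2)}\cdot\cB$. The gauge condition therefore identifies the original field $B$ with $\cB$, up to non-linear terms.

\subsection{Minimality of the Field Content}

We now leave out the YM ghost sector and the field $\phi$, which play no part in (\ref{sigma}). The fields $a,\eta,\chi$ contain $2p-1$ forms of each degree $p\ge1$. The number of their components is
\begin{equation}\label{count}
N_D=\dim\mathfrak g\,\sum_{p=1}^D(2p-1)\binom Dp=\big[(D-1)\,2^D+1\big]\dim\mathfrak g .
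\end{equation}

Consider any other finite set of fields on which $Sp(2)$ acts by constant matrices, with ghost number as the Cartan generator. Let $\sigma'_\alpha$ be a doublet of local, translation-invariant odd derivations which vanish at zero fields and obey $\{\sigma'_\alpha,\sigma'_\beta\}=0$ identically. We say that they {\it resolve the constraint} $\cF=0$ if $\sigma'_1$ can be brought to the form
\begin{equation}\label{res}
\sigma'_1a=0,\qquad \sigma'_1\kappa=-\cF-\tD\kappa-\half[\kappa,\kappa],
\end{equation}
plus contractible pairs, by a local change of variables that has a local inverse and preserves the origin and the ghost number. This is the property that led to (\ref{equiv}). We claim that {\it every such system has at least $N_D$ field components}.

Let $V$ be the vector space spanned by the undifferentiated field components. Dropping all derivative terms and all non-linear terms from $\sigma'_1$ gives a linear map $\tau$ on $V$ with $\tau^2=0$. A change of variables of the above kind conjugates $\tau$ by a linear map that preserves ghost number. Every term on the right of (\ref{res}) has a derivative or is non-linear. Hence the cohomology $H$ of $\tau$ is spanned by the components of $a$ and $\kappa$. If $t(U)$ denotes the trace of ghost number on a graded space $U$, then
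\begin{equation}\label{H}
\dim H=\dim\mathfrak g\,\sum_{p=1}^D\binom Dp,\qquad t(H)=-\dim\mathfrak g\,\sum_{p=1}^D(p-1)\binom Dp .
\end{equation}

Let $Z=\ker\tau$, and let $r$ be the rank of $\tau$. The raising operator $E$ of $Sp(2)$ commutes with $\tau$, since $\tau$ is the upper member of a doublet. So $E$ preserves $Z$. For $n\geq 0$, the power $E^n$ maps the subspace of $V$ of ghost number $-n$ injectively to that of ghost number $n$. Therefore $t(Z)\ge0$. We also have $t(V)=0$, and $\tau$ identifies $V/Z$ with ${\rm im}\,\tau$ while raising ghost number by one. This gives $t({\rm im}\,\tau)=r-t(Z)$, and so
\begin{equation}
t(H)=t(Z)-t({\rm im}\,\tau)=2\,t(Z)-r\ge-r .
\end{equation}
Together with (\ref{H}), this proves the claim:
\begin{equation}\label{bound}
\dim V=\dim H+2r\ \ge\ \dim H-2\,t(H)=N_D .
\end{equation}

We stress the scope of this bound. It concerns algebras of the type (\ref{res}), for which the invariant action is $\cL_0$ alone. It says nothing about formulations whose invariant action contains ghosts, such as those of \cite{BCG,GT}.

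\section{Conclusions}

We have shown that the FT-model needs no modification for a superfield treatment. The HC (\ref{HC}) gives the (anti-)BRST transformations of the YM and tensorial symmetries together, in every dimension, and their algebra closes identically. The essential change from earlier superfield treatments is the place of the tensor field. It sits in the harmonic connection, as the lowest component of a superfield whose highest component is $\cF$. For this reason $\cB\cdot\cF$ is part of an $s_bs_{ab}$-exact term, and no gauge-invariant 3-form curvature is required.

The quantum action is polynomial and has propagators for all its fields. It is a BV gauge fixing of the original model, and its symmetry transformations do not depend on the gauge parameters. Its field content attains the lower bound (\ref{bound}). We have not addressed anomalies or renormalizability, and $\cL$ inherits the power counting problems of massive YM theory. It would be interesting to know whether the closed formula of Appendix B has an analogue for BRST differentials with arbitrary generators of both signs of ghost number.

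\section*{Appendix A}

Here we derive (\ref{Lexp}). In components, $s_\alpha A_\mu=(D_A)_\mu c_\alpha$. The first term of $X$ therefore gives $s_1(A^\mu\cdot\partial_\mu\bar c)=A^\mu\cdot\partial_\mu b-\partial_\mu\bar c\cdot D_A^\mu c$. The other terms are gauge invariant, so on them $s_1s_2=\sigma_1\sigma_2$.

Fix $p$, put $n=p-2$, and abbreviate $\eta^{(p)}$, $\chi^{(p)}$, $(\bD\eta)^{(p)}$ as $\eta$, $\chi$, $j$. On $P_n$ the pairing satisfies $(f,g)=(-1)^{n+|f||g|}(g,f)$, where $|f|$ is the Grassmann parity of the components. Since $|\eta|=n$, we have $\sigma_2\half(\eta,\eta)=(\sigma_2\eta,\eta)$ and $(\sigma_2\eta,\sigma_1\eta)=-(\sigma_1\eta,\sigma_2\eta)$. Hence
\begin{equation}\label{A1}
\sigma_1\sigma_2\,\half(\eta,\eta)=(\sigma_1\sigma_2\eta,\eta)+\frac{(-1)^p}{2}\,\ve^{\alpha\beta}(\sigma_\alpha\eta,\sigma_\beta\eta).
\end{equation}
Because $\bF^{(p)}\in P_{p-2}$, equation (\ref{ss}) gives
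\begin{equation}\label{A2}
\sigma_1\sigma_2\eta=-\bF^{(p)}-v^\alpha\,\bF^{(p)}_{,\alpha}=-(p-1)\,\bF^{(p)} .
\end{equation}

In the last term of (\ref{A1}) we insert $\sigma_\alpha\eta=\chi_{,\alpha}-v_\alpha j$. The components of $\chi_{,\alpha}$ are $(p-1)\chi_{\alpha\alpha_1\dots\alpha_n}$, so
\begin{equation}\label{A3}
\ve^{\alpha\beta}(\chi_{,\alpha},\chi_{,\beta})=(p-1)^2(\chi,\chi).
\end{equation}
For $p=2$ we have $j=0$, and nothing more is needed. For $p\ge3$, the identity $\ve_{\alpha\gamma}\ve^{\gamma\delta}=-\delta_\alpha^\delta$ implies $(v_\alpha j,g)=-\frac1n(j,g_{,\alpha})$ for every $g\in P_n$. The cross terms then vanish, because $\ve^{\alpha\beta}\chi_{,\alpha\beta}=0$. The remaining term is
\begin{equation}\label{A4}
\ve^{\alpha\beta}(v_\alpha j,v_\beta j)=-\frac1n\,\ve^{\alpha\beta}\big(j,(v_\beta j)_{,\alpha}\big)=\frac1n\,\big(j,\,2j+v^\alpha j_{,\alpha}\big)=\frac{p-1}{p-2}\,(j,j).
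\end{equation}
We substitute (\ref{A2})--(\ref{A4}) in (\ref{A1}), multiply by $-\xi_p/(p-1)$, and sum over $p$. This gives (\ref{Lexp}).

\section*{Appendix B}

In this Appendix we show that (\ref{sigma}) is a special case of a general formula. Let $z^I$ be finitely many fields of ghost numbers $-k_I\le0$. Let $Q$ be a local odd derivation of ghost number one, commuting with $\partial_\mu$, with $Qz^I=Q^I(z)$ and $Q^2=0$. The Koszul-Tate differential of a finite set of constraints with finitely many reducibility relations is of this type \cite{HT}. The constraints are the $Q^I$ with $k_I=1$.

Replace $z^I$ by a general element $z^I(v)$ of $P_{k_I}$. Introduce a general element $y^I(v)$ of $P_{k_I-1}$, of opposite Grassmann parity. Let $\iota$ be the odd derivation, commuting with $\partial_\mu$, that acts on local functions of $z$ by $\iota z^I=y^I$. We define
\begin{equation}\label{gen}
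\sigma_\alpha z^I=v_\alpha\,Q^I,\qquad \sigma_\alpha y^I=z^I_{,\alpha}-v_\alpha\,\iota Q^I ,
\end{equation}
where the right sides are evaluated on $z(v)$ and $y(v)$. Ghost number counting puts $Q^I$ in $P_{k_I-1}$ and $\iota Q^I$ in $P_{k_I-2}$, with $P_n=0$ for $n<0$. So the degrees in $v$ match.

For any local function $f$ of $z$ we have
\begin{equation}\label{B2}
\sigma_\beta f=v_\beta\,Qf,\qquad \sigma_\beta\,\iota f+v_\beta\,\iota Qf=f_{,\beta}.
\end{equation}
The first identity is the chain rule. It shows that the cross terms cancel when the left side of the second identity acts on a product. Both sides of the second identity are therefore even derivations. They commute with $\partial_\mu$ and agree on the $z^I$, so they are equal. Taking $f=Q^I$ and using $Q^2=0$, we obtain
\begin{equation}
\sigma_\beta\sigma_\alpha z^I=0,\qquad
\sigma_\beta\sigma_\alpha y^I=\ve_{\beta\alpha}Q^I+v_\beta\,Q^I_{,\alpha}-v_\alpha\,Q^I_{,\beta}.
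\end{equation}
Hence $\{\sigma_\alpha,\sigma_\beta\}=0$ identically. The FT case is $z=a+\chi$, $y=\eta$, $Qz=-\bF$.

The expression $\iota Q^I$ contains only fields with $k_J<k_I$. The change to the variables $z^I(0,1)$, $y^I$ and $\sigma_1y^I$ is therefore triangular, as in (\ref{change}). It turns $\sigma_1$ into $Q$ plus contractible pairs. Thus (\ref{gen}) is a closed form for a Koszul-Tate biresolution of the kind constructed recursively in \cite{GH}.

The arguments of subsections 4.2 and 4.3 carry over. Let $\cL_0$ depend only on the fields with $k_I=0$, and let $X$ be even and of ghost number zero. Then $\cL_0+\sigma_1\sigma_2X$ has both symmetries. It arises from the master action $\int(\cL_0+Q^Iz^*_I)$, with contractible pairs added, through the gauge fermion $\int\sigma_2X$. In this master action the $z^*_I$ with $k_I=1$ are the Lagrange multipliers of the constraints. Whether a given $X$ yields propagators must be checked for each model. Finally, if the $Q^I$ have no constant terms and no linear terms without derivatives, the bound (\ref{bound}) becomes $\sum_I(2k_I+1)$, which is the number of fields in (\ref{gen}).

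\end{document}
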